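\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\curvearrowright}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\re}{Re}

\title{Measures of Maximal Entropy for Algebraic Actions of Sofic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
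For an algebraic action of an amenable group with finite entropy, Haar measure is the only measure of maximal entropy exactly when it has completely positive entropy. Lind and Schmidt asked whether completely positive entropy still forces uniqueness for expansive algebraic actions of sofic groups. We show that it does not. Every sofic group containing $\F_2\times\F_2$ has an algebraic shift of finite type which, for every sofic approximation, has completely positive entropy and continuum many ergodic measures of maximal entropy. We then give a necessary and sufficient condition for uniqueness, valid for all sofic approximations. For approximations with ergodic centralizer we find all measures of maximal entropy, and we show that Haar measure is the only one exactly when its outer Pinsker factor is trivial. For expansive principal actions, uniqueness holds for every sofic group and every sofic approximation.
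\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to determine when Haar measure is the unique measure of maximal entropy for an algebraic action of a sofic group. By an \emph{algebraic action} of a countable group $G$ we mean an action $G\cc X$ by continuous automorphisms of a compact, metrizable, abelian group. Such an action preserves the Haar measure $m_X$. Berg \cite{Berg} proved that for an ergodic automorphism with finite entropy, no other invariant measure has as much entropy as $m_X$. For larger groups, ergodicity must be replaced by \emph{completely positive entropy}, the requirement that every nontrivial factor of $G\cc(X,m_X)$ have positive entropy. With this change, the theorem was extended to $\Z^d$ by Lind-Schmidt-Ward \cite{LSW} and to all amenable groups by Chung-Li \cite[Theorem 8.6]{CL}.

The work of Bowen \cite{Bow} and Kerr-Li \cite{KL1} gives a meaning to these notions whenever $G$ is sofic, once a sofic approximation $\sigma_i\colon G\to S_{d_i}$ has been chosen. Lind and Schmidt \cite[Sections 1 and 6]{LS} raised the question of whether an expansive algebraic action of a sofic group with completely positive entropy has Haar measure as its only measure of maximal entropy. They met this question while studying the action of the free group $\F_2$ defined by $3-a-b$, and had to find a way around it. The closest earlier result we know is due to Barbieri-Meyerovitch \cite{BM}, who proved uniqueness for group shifts over a finite alphabet whose homoclinic group is dense. Our first theorem answers the question in the negative.

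\begin{thm}\label{T:counter}
Let $G$ be a countable sofic group containing $\F_2\times\F_2$. There is a shift of finite type $X\subseteq((\Z/2)^4)^G$ which is a subgroup, and for which the following hold with respect to every sofic approximation of $G$:
\begin{enumerate}[(i)]
\item $G\cc(X,m_X)$ has completely positive entropy,
\item $m_X$ is a measure of maximal entropy,
\item there are continuum many other ergodic measures of maximal entropy, one of which is a factor of a Bernoulli shift.
\end{enumerate}
\end{thm}

The reason is that sofic entropy can increase under factor maps. The \emph{entropy of a factor in the presence of $X$} counts only those microstates of the factor which lift to $X$, and the \emph{outer Pinsker factor} is the largest factor for which this entropy is not positive (see \cite{HayesMix,Hayes}). When this factor is trivial, one says that the action has \emph{completely positive entropy in the presence}. In Theorem \ref{T:counter} the outer Pinsker factor is a nontrivial Bernoulli shift, so its own entropy does not reveal it.

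This suggests measuring each character $\chi$ of $X$ by how many sequences $\chi\circ\phi$ arise from microstates $\phi\colon\{1,\dots,d_i\}\to X$. Roughly, we call $\chi$ \emph{null} if there are subexponentially many. We call it \emph{uniformly positive} if there are exponentially many even after restriction to an arbitrary subset of $\{1,\dots,d_i\}$ of positive density. Definition \ref{D:chars} makes this precise. As different characters might contribute entropy along different subsequences, we compute entropy along an ultrafilter in the next two theorems.

\begin{thm}\label{T:criterion}
Fix a sofic approximation of a countable group $G$ and a free ultrafilter on $\N$. For an algebraic action $G\cc X$ with finite topological entropy, the following are equivalent:
\begin{enumerate}[(i)]
\item $m_X$ is the unique measure of maximal entropy,
\item every nontrivial character of $X$ is uniformly positive.
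\end{enumerate}
When they hold, $G\cc(X,m_X)$ has completely positive entropy in the presence.
\end{thm}

A sofic approximation has \emph{ergodic centralizer} if the permutations which asymptotically commute with it act ergodically (see Section \ref{S:centralizer}). This is true of the actions $G\cc G/G_i$ on finite quotient groups, and of all sofic approximations of amenable groups \cite[Section 5]{KL2}. For such approximations we obtain the full analogue of Berg's theorem.

\begin{thm}\label{T:berg}
In the setting of Theorem \ref{T:criterion}, assume that the sofic approximation has ergodic centralizer. Let $K\subseteq X$ be the annihilator of the null characters. An invariant measure has maximal entropy if and only if it is invariant under translation by $K$ and its entropy is not $-\infty$. In particular $m_K$ has maximal entropy, and the following are equivalent:
\begin{enumerate}[(i)]
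\item $m_X$ is the unique measure of maximal entropy,
\item $K=X$,
\item $G\cc(X,m_X)$ has completely positive entropy in the presence.
\end{enumerate}
\end{thm}

Hayes \cite{HayesLW} has used ergodic centralizers and convolutions of measures on microstate spaces to compare topological entropy with the entropy of Haar measures. The existence statement in Theorem \ref{T:berg} overlaps with that work. The new point is that every other measure loses entropy.

For many actions, uniform positivity can be checked for all sofic approximations at once. Call $x\in X$ \emph{square summable} if $\sum_{g\in G}|\chi(gx)-1|^2<\infty$ for every character $\chi$. For $f\in M_n(\Z(G))$, let $X_f$ denote the Pontryagin dual of $\Z(G)^{\oplus n}/\Z(G)^{\oplus n}f$.

\begin{cor}\label{C:principal}
Fix any sofic approximation of a countable group $G$. In each of the following cases, Haar measure is the unique measure of maximal entropy:
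\begin{enumerate}[(i)]
\item $G\cc X$ is an algebraic action with finite entropy whose square summable points are dense,
\item $X=X_f$, where $f\in M_n(\Z(G))$ acts invertibly on $\ell^2(G)^{\oplus n}$ by right multiplication.
\end{enumerate}
This holds for the usual sofic entropy and also along every free ultrafilter.
\end{cor}

For $f\in\Z(G)$, the action $G\cc X_f$ is expansive exactly when $f$ is invertible in $\ell^1(G)$ \cite{DS}. So (ii) covers all expansive principal actions, including the example of Lind and Schmidt. It also covers nonexpansive actions such as the harmonic models of nonamenable groups. Part (i) contains the abelian case of the theorem of Barbieri-Meyerovitch. Our three positive results all apply to free groups, but our counterexample does not. We leave open whether completely positive entropy alone, without the words ``in the presence,'' implies uniqueness when $G$ is free.

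Let us comment on the proofs. We take two ideas from Hayes's work on the Pinsker product formula \cite{Hayes}, which builds on \cite{Berg,CL,GTW}. The first is to study $X$ through the addition map $X\times X\to X$, with an independent sample in the second coordinate. We build a random microstate whose sum with any fixed microstate equidistributes, apart from an exponentially small probability. Translation by it shows that microstates which fail to equidistribute are exponentially rare. The second idea is that an ergodic group of symmetries commuting with $G$ forces an object to be constant when it could otherwise vary over an auxiliary space. In \cite[Lemma 4.1]{Hayes} that space is the second factor of a product action. For us it is the sofic approximation. Finally, the product formula itself is what proves complete positivity in Theorem \ref{T:counter}. Our rarity estimate is similar in spirit to Chang's lemma \cite{Chang}, and the greedy conditioning in its proof is a form of correlation rounding \cite{RT}. The counterexample is a space of cochains, in the tradition of Ornstein-Weiss \cite{OW} and Gaboriau-Seward \cite{GS}.

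Section \ref{S:prelim} contains the definitions. In Section \ref{S:criterion} we construct the random microstates and prove Theorem \ref{T:criterion}. Section \ref{S:applications} gives two ways of verifying uniform positivity, which lead to Theorem \ref{T:berg} and Corollary \ref{C:principal}. Theorem \ref{T:counter} is proved in Section \ref{S:example}.

\section{Preliminaries on Microstates and Characters}\label{S:prelim}

From now on, $G$ is a countable group and $\sigma_i\colon G\to S_{d_i}$ is a sofic approximation, with $d_i\to\infty$. Thus, for $g,h\in G$ and $s\in G\setminus\{e\}$, the proportion of $v\in\{1,\dots,d_i\}$ with $\sigma_i(g)\sigma_i(h)v=\sigma_i(gh)v$ and $\sigma_i(s)v\neq v$ tends to $1$. We write $u_d$ for the uniform measure on $\{1,\dots,d\}$. Within proofs we abbreviate $d_i$ to $d$.

We also fix a filter $\omega$ on $\N$, which is either the cofinite filter or a free ultrafilter. The cofinite filter gives the usual sofic entropy. A statement holds \emph{for most $i$} if it holds on a set belonging to $\omega$.

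Until Section \ref{S:example}, $G\cc X$ is an arbitrary algebraic action, with $X$ written additively. Choose a translation-invariant compatible metric $\rho$ on $X$, and for $\phi,\psi\in X^d$ put
\[\rho_1(\phi,\psi)=\frac1d\sum_{v=1}^d\rho(\phi(v),\psi(v)).\]
Given a finite $F\subseteq G$, a $\delta>0$, and an open $O\subseteq\Prob(X)$, the spaces of microstates are
\begin{align*}
\Map(F,\delta,i)&=\{\phi\in X^{d_i}:\rho_1(g\phi,\phi\circ\sigma_i(g))<\delta\text{ for all }g\in F\},\\
\Map(F,\delta,O,i)&=\{\phi\in\Map(F,\delta,i):\phi_*u_{d_i}\in O\}.
\end{align*}
We will often use that $0\in\Map(F,\delta,i)$ and that
\[\Map(F,\delta,i)\pm\Map(F,\delta',i)\subseteq\Map(F,\delta+\delta',i).\]

For a pseudometric $\tau$, a set is \emph{$\eps$-separated} if its distinct points are at distance greater than $\eps$. Let $N_\eps(A,\tau)$ be the largest size of an $\eps$-separated subset of $A$. Then $A$ is covered by $N_\eps(A,\tau)$ closed balls of radius $\eps$. We omit $\tau$ when it is $\rho_1$.

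\begin{defn}
For $\eps>0$ and $\nu\in\Prob(X)$, set
\begin{align*}
h_\eps(X)&=\inf_{F,\delta}\ \limsup_{i\to\omega}\frac1{d_i}\log N_\eps(\Map(F,\delta,i)),\\
h_\eps(\nu)&=\inf_{F,\delta,\,O\ni\nu}\ \limsup_{i\to\omega}\frac1{d_i}\log N_\eps(\Map(F,\delta,O,i)).
\end{align*}
The topological entropy is $h(X)=\sup_\eps h_\eps(X)$, and the entropy of $\nu$ is $h(\nu)=\sup_\eps h_\eps(\nu)$. We call $\nu$ a \emph{measure of maximal entropy} if $h(\nu)=h(X)$. We say that $\nu$ \emph{has microstates} if, for all $F,\delta$ and $O\ni\nu$, the set $\Map(F,\delta,O,i)$ is nonempty for most $i$.
\end{defn}

These are the entropies of \cite{KL1}. We have $h(X)\geq0$ and $h(\nu)\leq h(X)$, and $h(\nu)=-\infty$ unless $\nu$ is invariant. If $\omega$ is an ultrafilter, then $\nu$ has microstates exactly when $h(\nu)\neq-\infty$. For entropy in the presence we use both the definition by finite observables \cite[Section 2]{Hayes} and the definition by topological models \cite[Definition 5.3]{Hayes}. They agree by \cite[Theorem 2.10]{HayesMix}. The comparison is made one index $i$ at a time, so it is valid along $\omega$.

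Characters of $X$ take values in the unit circle, and $\widehat\nu(\chi)=\int\chi\,d\nu$. Let $\D$ be the closed unit disc. For a character $\chi$, a set $W\subseteq\{1,\dots,d\}$, and weights $w\in\D^d$, define
\[\tau_{\chi,W}(\phi,\psi)=\frac1d\sum_{v\in W}|\chi(\phi(v))-\chi(\psi(v))|,\qquad A_{\chi,w}(\phi)=\frac1d\sum_{v=1}^dw(v)\chi(\phi(v)).\]
We write $\tau_\chi$ when $W=\{1,\dots,d\}$, and $A_\chi$ when $w\equiv1$. Note that $A_\chi(\phi)$ is the Fourier coefficient of $\phi_*u_d$ at $\chi$, and that the Fourier coefficients determine the topology of $\Prob(X)$.

\begin{defn}\label{D:chars}
A character $\chi$ is \emph{null} if for every $\eps>0$ there are $F,\delta$ such that
\[N_\eps(\Map(F,\delta,i),\tau_\chi)\leq e^{\eps d_i}\quad\text{for most }i.\]
It is \emph{uniformly positive} if for every $\eta\in(0,1]$ there is an $\eps>0$ such that, for all $F,\delta$ and most $i$,
\[N_\eps(\Map(F,\delta,i),\tau_{\chi,W})\geq e^{\eps d_i}\quad\text{whenever }|W|\geq\eta d_i.\]
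\end{defn}

No character has both properties. A character $\chi$ is null exactly when the factor $x\mapsto(\chi(g^{-1}x))_{g\in G}$ has zero topological entropy in the presence of $X$, in the sense of \cite[Definition 5.2]{Hayes}. We record two elementary facts.

\begin{lem}\label{L:null}
The null characters form a $G$-invariant subgroup of $\widehat X$.
\end{lem}

\begin{proof}
Closure under the group operations follows from $\tau_{\overline\chi}=\tau_\chi$ and $\tau_{\chi\chi'}\leq\tau_\chi+\tau_{\chi'}$, by intersecting covers. Now let $g\in F$ and $\phi,\psi\in\Map(F,\delta,i)$. Then $\tau_{\chi\circ g}(\phi,\psi)$ differs from $\tau_\chi(\phi\circ\sigma_i(g),\psi\circ\sigma_i(g))=\tau_\chi(\phi,\psi)$ by an amount which tends to $0$ with $\delta$, uniformly in $i,\phi,\psi$. This gives invariance.
\end{proof}

All random elements of $X^d$ in Section \ref{S:criterion} take finitely many values.

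\begin{lem}\label{L:spread}
Let $\Psi$ be uniformly distributed on a set $T\subseteq X^d$ which is $\eps$-separated for $\rho_1$. Let $\Theta$ be a random element of $X^d$ independent of $\Psi$. Then $\PP(\Psi+\Theta\in A)\leq N_{\eps/2}(A)/|T|$ for every $A\subseteq X^d$.
\end{lem}

\begin{proof}
Condition on $\Theta$. A closed ball of radius $\eps/2$ contains at most one point of $T+\Theta$.
\end{proof}

\section{A Criterion for Uniqueness of the Measure of Maximal Entropy}\label{S:criterion}

\subsection{Preliminary results on random microstates}

The following lemma is the main technical step. It is essential that its constant does not depend on the quality $(F,\delta)$ of the microstates.

\begin{lem}\label{L:random}
For every uniformly positive $\chi$ and every $\eta>0$ there is a constant $c(\chi,\eta)>0$ with the following property. For all $F,\delta$ and most $i$, there is a random element $\Phi$ of $\Map(F,\delta,i)$ such that
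\begin{equation}\label{E:conc}
\PP(|A_{\chi,w}(\Phi)|>\eta)\leq e^{-c(\chi,\eta)d_i}\qquad\text{for all }w\in\D^{d_i}.
\end{equation}
This inequality persists when an independent random element is added to $\Phi$. Moreover, one $\Phi$ can be chosen to satisfy it for finitely many given pairs $(\chi,\eta)$.
\end{lem}

\begin{proof}
The second assertion holds because $A_{\chi,w}(\Phi+\psi)=A_{\chi,w'}(\Phi)$, where $w'(v)=w(v)\chi(\psi(v))$. For the third, given $r$ pairs, add $r$ independent random elements of $\Map(F,\delta/r,i)$. It remains to prove the first assertion. We may take $\eta\leq1$, and it is enough to bound $\PP(|A_{\chi,w}(\Phi)|>4\eta)$.

Let $\eps\in(0,1)$ be given by Definition \ref{D:chars} for $\eta$, and put $\kappa=\eps^2/64$. Choose integers $k\geq 1$ and then $R\geq2$ with
\[(1-\kappa)^{k/2}\leq\eta/2,\qquad \pi/R\leq\min(\eps/4,\eta/k).\]
Set $\theta=\eps/(2\log R)$. For $z$ in the unit circle, let $q(z)$ be a nearest $R$-th root of unity, so that $|q(z)-z|\leq\pi/R$. None of these choices involves $F$ or $\delta$. Now fix $F,\delta$, and let $i$ be a large index for which the inequality in Definition \ref{D:chars} holds with $(F,\theta\delta/k)$. Put $n=\lfloor\theta d\rfloor+1$.

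\emph{Step 1. Every large set contains $n$ sites which are hard to predict.}
Suppose $|W|\geq\eta d$. Let $T\subseteq\Map(F,\theta\delta/k,i)$ be $\eps$-separated for $\tau_{\chi,W}$, with $|T|\geq e^{\eps d}$. Let $\Psi$ be uniform on $T$ and set $Y_v=q(\chi(\Psi(v)))$. For $J\subseteq W$, let $\mathcal F_J$ be the sigma-algebra generated by $(Y_v)_{v\in J}$. We claim that if $|J|\leq\theta d$, then
\[\E\,\big|\E[Y_v|\mathcal F_J]\big|^2\leq1-\kappa\quad\text{for some }v\in W\setminus J.\]
If not, then $\E|Y_v-\E[Y_v|\mathcal F_J]|^2\leq\kappa$ for all $v\in W$, because $|Y_v|=1$. By the Cauchy-Schwarz and Markov inequalities, with probability at least $1/2$ we then have
\[\frac1d\sum_{v\in W}\big|\chi(\Psi(v))-\E[Y_v|\mathcal F_J]\big|\leq 2\sqrt\kappa+\pi/R\leq\eps/2.\]
Since $T$ is $\eps$-separated, each atom of $\mathcal F_J$ contains at most one point of $T$ satisfying this inequality. Hence $e^{\eps d}/2\leq R^{|J|}\leq e^{\eps d/2}$, which is false for large $d$. This proves the claim. Applying it $n$ times, we find distinct $v_1,\dots,v_n\in W$ such that
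\[M_t=\E[Y_{v_t}|Y_{v_1},\dots,Y_{v_{t-1}}]\quad\text{satisfies}\quad\E|M_t|^2\leq1-\kappa\qquad(1\leq t\leq n).\]

\emph{Step 2. Adding independent copies.}
Let $\Psi^1,\dots,\Psi^k$ be independent copies of $\Psi$, with corresponding variables $Y^j_v$ and $M^j_t$. Set
\[\Phi_W=\sum_{j=1}^k\Psi^j\in\Map(F,\theta\delta,i),\qquad Z_t=\prod_{j=1}^kY^j_{v_t},\qquad P_t=\prod_{j=1}^kM^j_t.\]
Then $|Z_t-\chi(\Phi_W(v_t))|\leq k\pi/R\leq\eta$. By independence, $\E|P_t|\leq(1-\kappa)^{k/2}\leq\eta/2$, and $P_t$ is the conditional expectation of $Z_t$ given all the $Y^j_{v_s}$ with $s<t$. So for any $w_1,\dots,w_n\in\D$, the variables $w_t(Z_t-P_t)$ are martingale differences bounded by $2$. Azuma's inequality (see \cite{McD}), applied to real and imaginary parts, gives
\begin{equation}\label{E:azuma}
\PP\Big(\Big|\sum_{t=1}^nw_t(Z_t-P_t)\Big|>\eta n\Big)\leq4e^{-\eta^2n/16}.
\end{equation}

\emph{Step 3. Covering almost all sites.}
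Apply Steps 1 and 2 to $W=\{1,\dots,d\}$ and remove the $n$ selected sites. Repeat with the remaining set until fewer than $\eta d$ sites are left. This produces disjoint sets $J_1,\dots,J_r$ of size $n$, with $r\leq1/\theta$, and corresponding random elements $\Phi_1,\dots,\Phi_r$, which we take to be independent. Their sum $\Phi$ lies in $\Map(F,\delta,i)$.

Let $\Gamma$ be the event that the sum of all $rn$ variables $|P_t|$ is at most $\eta d$. By Markov's inequality, $\PP(\Gamma)\geq1/2$. Fix $w\in\D^d$. For each $l$, condition on the samples used for the indices $l'\neq l$, and apply \eqref{E:azuma} on $J_l$ with the weights $w(v)\prod_{l'\neq l}\chi(\Phi_{l'}(v))$. Suppose that $\Gamma$ occurs and that none of these $r$ exceptional events does. Then $dA_{\chi,w}(\Phi)$ is a sum of four terms, coming from the leftover sites, the rounding errors, the $P_t$, and the martingale sums. Each has modulus at most $\eta d$. Therefore
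\[\PP\big(|A_{\chi,w}(\Phi)|>4\eta\ \big|\ \Gamma\big)\leq 8\theta^{-1}e^{-\eta^2\theta d/16}\leq e^{-\eta^2\theta d/32}\]
for large $d$. The event $\Gamma$ does not depend on $w$, so we may replace $\Phi$ by $\Phi$ conditioned on $\Gamma$.
\end{proof}

Our first use of the lemma is to show that a nonzero Fourier coefficient costs entropy.

\begin{prop}\label{P:deficit}
If $\chi$ is uniformly positive and $|\widehat\nu(\chi)|>2\eta>0$, then $h(\nu)\leq h(X)-c(\chi,\eta)$.
\end{prop}

\begin{proof}
Let $O=\{\nu':|\widehat{\nu'}(\chi)|>2\eta\}$. By uniform continuity of $\chi$ and Markov's inequality, for all small $\eps>0$ the condition $\rho_1(\phi,\psi)\leq\eps$ implies $\tau_\chi(\phi,\psi)\leq\eta$. Fix such an $\eps$, fix $F,\delta$, and let $\Phi$ be as in Lemma \ref{L:random}. Let $T\subseteq\Map(F,\delta,O,i)$ be $\eps$-separated, and let $S$ be a maximal $\eps/2$-separated subset of $\Map(F,2\delta,i)$.

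For each $t\in T$ we have $t-\Phi\in\Map(F,2\delta,i)$, so some $s\in S$ satisfies $\rho_1(t,s+\Phi)\leq\eps/2$. Distinct points of $T$ require distinct points of $S$, and each such $s$ has $|A_\chi(s+\Phi)|>\eta$. So, for every value of $\Phi$,
\[|T|\leq|\{s\in S:|A_\chi(s+\Phi)|>\eta\}|.\]
Taking expectations and using \eqref{E:conc}, we get $|T|\leq e^{-c(\chi,\eta)d}|S|$. Hence $h_\eps(\nu)\leq h_{\eps/2}(X)-c(\chi,\eta)$. Now let $\eps\to0$.
\end{proof}

The same random microstates also produce measures of maximal entropy.

\begin{prop}\label{P:existence}
Suppose that every character is null or uniformly positive, and let $K$ be the annihilator of the null characters. If $\nu_0$ has microstates, then $h(m_K*\nu_0)=h(X)$.
\end{prop}

\begin{proof}
Put $\nu=m_K*\nu_0$. By Lemma \ref{L:null}, $\widehat\nu$ agrees with $\widehat{\nu_0}$ on null characters and vanishes on all others. Fix $\eps,F,\delta$ and a neighborhood $O$ of $\nu$. We may assume that
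\[O=\{\nu':|\widehat{\nu'}(\chi)-\widehat\nu(\chi)|<2\eta\text{ for all }\chi\in\mathcal S_0\cup\mathcal S_1\},\]
where $\mathcal S_0$ is a finite set of null characters and $\mathcal S_1$ is a finite set of uniformly positive ones. Let $\gamma>0$ be smaller than $c(\chi,\eta)$ for all $\chi\in\mathcal S_1$. Choose $F'\supseteq F$ and $\delta'<\delta/3$ so that, for most $i$, the set $\Map(F',\delta',i)$ splits into at most $e^{\gamma d}$ pieces, each of $\tau_\chi$-diameter at most $\eta$ for all $\chi\in\mathcal S_0$.

Let $\Psi$ be uniform on an $\eps$-separated set $T\subseteq\Map(F',\delta'/2,i)$ of largest size. Let $\Phi\in\Map(F',\delta'/2,i)$ be independent of $\Psi$ and satisfy \eqref{E:conc} for all $\chi\in\mathcal S_1$. One of the pieces, say $P$, contains $\Psi+\Phi$ with probability at least $e^{-\gamma d}$. Fix $\phi_0\in P$. For most $i$ we can also fix $\psi\in\Map(F,\delta/3,i)$ with $|A_\chi(\psi)-\widehat{\nu_0}(\chi)|<\eta$ for all $\chi\in\mathcal S_0$. Set
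\[\Xi=\psi+\Psi+\Phi-\phi_0\in\Map(F,\delta,i).\]
If $\Psi+\Phi\in P$, then $|A_\chi(\Xi)-A_\chi(\psi)|\leq\eta$ for all $\chi\in\mathcal S_0$. For $\chi\in\mathcal S_1$, we have $|A_\chi(\Xi)|\leq\eta$ outside an event of probability at most $e^{-c(\chi,\eta)d}$. So $\Xi\in\Map(F,\delta,O,i)$ with probability at least $e^{-\gamma d}/2$ when $d$ is large. Lemma \ref{L:spread} gives
\[N_{\eps/2}(\Map(F,\delta,O,i))\geq\tfrac12e^{-\gamma d}|T|\]
for most $i$. Since $\gamma$ can be taken arbitrarily small, $h_{\eps/2}(\nu)\geq h_\eps(X)$. Now let $\eps\to0$.
\end{proof}

Next we prove a converse to Proposition \ref{P:deficit}.

\begin{prop}\label{P:converse}
Let $\omega$ be an ultrafilter. If $\chi$ is not uniformly positive, then some measure of maximal entropy $\nu$ has $\widehat\nu(\chi)\neq0$.
\end{prop}

\begin{proof}
Let $\eta$ be a number for which the condition in Definition \ref{D:chars} fails, and consider the compact set
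\[C=\{\nu\in\Prob(X):\re\widehat\nu(\chi)\geq\eta/4\}.\]
Suppose that $h(\nu)<h(X)$ for every $\nu\in C$. Each $\nu\in C$ then has an $\eps$ with $h_{\eps/2}(\nu)\leq h(\nu)<h_\eps(X)$. By compactness, there are open sets $O_1,\dots,O_r$ covering $C$, numbers $\eps_1,\dots,\eps_r,\gamma>0$, and $F,\delta$ such that, for most $i$,
\begin{equation}\label{E:cover}
N_{\eps_j/2}(\Map(F,\delta,O_j,i))\leq e^{(h_{\eps_j}(X)-3\gamma)d}\qquad(1\leq j\leq r).
\end{equation}
Put $\eps'=\min(\gamma,\eta/(4r))$. By the choice of $\eta$, there are $F'\supseteq F$ and $\delta'\leq\delta/(2r)$ such that, for most $i$, some $W$ with $|W|\geq\eta d$ satisfies
\[N_{\eps'}(\Map(F',\delta',i),\tau_{\chi,W})\leq e^{\gamma d}.\]
For most $i$, the set $\Map(F',\delta',i)$ has an $\eps_j$-separated subset, for $\rho_1$, with at least $e^{(h_{\eps_j}(X)-\gamma)d}$ points. By the pigeonhole principle, it has one, $T_j$, which lies in a closed $\tau_{\chi,W}$-ball of radius $\eps'$ and has at least $e^{(h_{\eps_j}(X)-2\gamma)d}$ points.

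Let $\Psi$ be the sum of independent uniform elements of $T_1,\dots,T_r$. Let $\Psi'$ be an independent copy of $\Psi$, and put $\Phi=\Psi-\Psi'\in\Map(F,\delta,i)$. All values of $\Psi$ lie in one $\tau_{\chi,W}$-ball of radius $r\eps'\leq\eta/4$, so
\[\frac1d\sum_{v\in W}|\E\chi(\Psi(v))|\geq\frac{|W|}{d}-\frac\eta4.\]
Using $t^2\geq2t-1$ for the terms with $v\in W$ and discarding the others, we obtain
\[\E A_\chi(\Phi)=\frac1d\sum_{v=1}^d|\E\chi(\Psi(v))|^2\geq\frac{|W|}d-\frac\eta2\geq\frac\eta2.\]
As $\re A_\chi\leq1$, it follows that $\PP(\Phi_*u_d\in C)\geq\eta/4$. On the other hand, \eqref{E:cover} and Lemma \ref{L:spread} give $\PP(\Phi_*u_d\in O_j)\leq e^{-\gamma d}$ for each $j$. For large $d$ this is a contradiction.
\end{proof}

Lastly, we pass from characters to arbitrary measurable factors.

\begin{prop}\label{P:cpe}
If every nontrivial character is uniformly positive, then $G\cc(X,m_X)$ has completely positive entropy in the presence.
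\end{prop}

\begin{proof}
Let $E$ be a Borel set with $0<m_X(E)<1$, and put $\alpha=1_E$. There are a nontrivial character $\chi$ and an $\eta>0$ with $|\int\alpha\chi\,dm_X|>2\eta$. We show that $\alpha$ has entropy at least $c(\chi,\eta)$ in the presence of $X$.

Fix a finite observable $\beta$ with $\alpha=p\circ\beta$ for some $\{0,1\}$-valued map $p$, and fix $F,\delta$. As in \cite[Section 2]{Hayes}, let $\AP(\beta,F,\delta,\sigma_i)$ be the set of words of length $d_i$ whose empirical distribution of $F$-patterns is within $\delta$ of that of $\beta$. We must bound from below the number of images of these words under $p$.

Choose an observable $\widetilde\beta$, with the same alphabet as $\beta$, whose level sets have null boundaries and which satisfies $m_X(\widetilde\beta\neq\beta)<\min(\eta/2,\delta/(4|F|))$. Put $\widetilde\alpha=p\circ\widetilde\beta$. Because the boundaries are null, there are $F',\delta'$ and a neighborhood $O$ of $m_X$ such that, for large $i$, every $\phi\in\Map(F',\delta',O,i)$ satisfies
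\[\widetilde\beta\circ\phi\in\AP(\beta,F,\delta,\sigma_i)\qquad\text{and}\qquad|A_{\chi,\widetilde\alpha\circ\phi}(\phi)|=\Big|\int\widetilde\alpha\chi\,d(\phi_*u_d)\Big|>\eta.\]
We may assume that $O$ is defined by requiring finitely many nontrivial Fourier coefficients to be small. So for most $i$, Lemma \ref{L:random} provides a random $\Phi\in\Map(F',\delta',i)$ which satisfies \eqref{E:conc} for $(\chi,\eta)$ and has $\PP(\Phi_*u_d\in O)\geq1/2$. For each $w\in\{0,1\}^d$,
\[\PP(\Phi_*u_d\in O\text{ and }\widetilde\alpha\circ\Phi=w)\leq\PP(|A_{\chi,w}(\Phi)|>\eta)\leq e^{-c(\chi,\eta)d}.\]
Thus $p\circ\AP(\beta,F,\delta,\sigma_i)$ contains at least $\frac12e^{c(\chi,\eta)d}$ words, as required.
\end{proof}

\subsection{Proof of Theorem \ref{T:criterion}}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Assume (ii). Then only the trivial character is null. The point mass at $0$ has microstates, so Proposition \ref{P:existence} gives $h(m_X)=h(X)$. Any $\nu\neq m_X$ has a nonzero Fourier coefficient at a nontrivial character. Since $h(X)<\infty$, Proposition \ref{P:deficit} gives $h(\nu)<h(X)$. This proves (i).

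If (ii) fails, then Proposition \ref{P:converse} gives a measure of maximal entropy other than $m_X$. The last assertion is Proposition \ref{P:cpe}.
\end{proof}

The proof that (ii) implies (i) did not use that $\omega$ is an ultrafilter, so this implication also holds for the usual sofic entropy.

\section{Applications to Intrinsic Ergodicity of Algebraic Actions}\label{S:applications}

\subsection{Sofic approximations with ergodic centralizer}\label{S:centralizer}

In this subsection $\omega$ is an ultrafilter. The \emph{centralizer} of $(\sigma_i)_i$ is the group of sequences $p=(p_i)_i$, with $p_i\in S_{d_i}$, such that
\[\lim_{i\to\omega}u_{d_i}(\{v:p_i\sigma_i(g)v\neq\sigma_i(g)p_iv\})=0\quad\text{for all }g\in G.\]
It acts on the Loeb space $(V,u)$, which is the ultraproduct of the spaces $(\{1,\dots,d_i\},u_{d_i})$. We say that $(\sigma_i)_i$ has \emph{ergodic centralizer} if this action is ergodic. In that case the mean ergodic theorem shows that, for measurable $A,B\subseteq V$, the constant $u(A)$ lies in the closed convex hull of the functions $1_{pA}$. So some $p$ satisfies
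\begin{equation}\label{E:erg}
u(pA\cap B)\geq\tfrac12u(A)u(B).
\end{equation}

\begin{prop}\label{P:dichotomy}
If $(\sigma_i)_i$ has ergodic centralizer, then every character is null or uniformly positive.
\end{prop}

\begin{proof}
Suppose that uniform positivity of $\chi$ fails for $\eta$. Given $\eps>0$, choose $r$ with $(1-\eta/2)^r<\eps/8$. There are $F,\delta$ and sets $W_i$ such that, for most $i$,
\[|W_i|\geq\eta d_i\qquad\text{and}\qquad N_{\eps/(4r)}(\Map(F,\delta,i),\tau_{\chi,W_i})\leq e^{\eps d_i/r}.\]
Apply \eqref{E:erg} $r$ times, with $A$ the ultraproduct of the $W_i$ and $B$ the part of $V$ not yet covered. We get $p^1,\dots,p^r$ in the centralizer such that, for most $i$, the sets $p^j_iW_i$ cover all but $\eps d/8$ sites.

For most $i$, composition with $p^j_i$ maps $\Map(F,\delta/2,i)$ into $\Map(F,\delta,i)$. Also,
\[\tau_{\chi,p_i^jW_i}(\phi,\psi)=\tau_{\chi,W_i}(\phi\circ p^j_i,\psi\circ p^j_i).\]
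Hence $\Map(F,\delta/2,i)$ splits into at most $e^{\eps d}$ pieces, each having diameter at most $\eps/(2r)$ for all $r$ pseudometrics $\tau_{\chi,p^j_iW_i}$. Such a piece has $\tau_\chi$-diameter at most $\eps/2+\eps/4<\eps$. So $\chi$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:berg}]
By Lemma \ref{L:null} and Proposition \ref{P:dichotomy}, a character is null if it is trivial on $K$, and is uniformly positive otherwise. If $\nu$ has maximal entropy, then $h(\nu)\geq0$. By Proposition \ref{P:deficit}, $\widehat\nu$ vanishes at every character which is nontrivial on $K$, which means that $\nu$ is invariant under $K$. Conversely, if $\nu=m_K*\nu$ and $h(\nu)\neq-\infty$, then $h(\nu)=h(X)$ by Proposition \ref{P:existence}. The same proposition, with $\nu_0=\delta_0$, shows that $m_K$ has maximal entropy.

The equivalence of (i) and (ii) follows, and (ii) implies (iii) by Proposition \ref{P:cpe}. If $K\neq X$, take a nontrivial null character. The factor it generates is nontrivial and has zero topological entropy in the presence of $X$. Its measure-theoretic entropy in the presence of $X$ counts a subset of the same microstates, so is at most $0$. Thus (iii) fails.
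\end{proof}

\subsection{Proof of Corollary \ref{C:principal}}

We return to a general $\omega$ and an arbitrary sofic approximation. Here independence takes the place of symmetry.

\begin{prop}\label{P:bernoulli}
Suppose that $\mu\in\Prob(X)$ is invariant and that $G\cc(X,\mu)$ is a factor of a Bernoulli shift. Then every character $\chi$ with $|\widehat\mu(\chi)|<1$ is uniformly positive.
\end{prop}

\begin{proof}
Let $f\colon(B,\lambda)^G\to X$ be a factor map. Fix $\eta\in(0,1]$, and put $\kappa=1-|\widehat\mu(\chi)|$ and $\eps=\eta\kappa/8$. Call a measurable map $B^G\to X$ \emph{local} if it depends on finitely many coordinates. The map $f$ is a limit in measure of local maps. Choose a local $f_0$, depending on the coordinates in a nonempty finite set $E$, with $\int|\chi\circ f_0-\chi\circ f|<\eps/8$.

Let $\xi\in B^d$ have law $\lambda^{\otimes d}$, and define $\xi^v\in B^G$ by $\xi^v(g)=\xi(\sigma_i(g)^{-1}v)$. For a local map $f_j$, put $\Phi_j(v)=f_j(\xi^v)$. By soficity, for a local $f_1$ and $g\in G$ we have, as $i\to\infty$,
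\[\E\rho_1(g\Phi_1,\Phi_1\circ\sigma_i(g))\to\int\rho(gf_1(y),f_1(gy))\,d\lambda^G(y),\qquad\E\tau_\chi(\Phi_1,\Phi_0)\to\int|\chi\circ f_1-\chi\circ f_0|.\]
Given $F,\delta$, take $f_1$ sufficiently close to $f$. By Markov's inequality, for large $i$ we then have, with probability at least $1/2$,
\begin{equation}\label{E:good}
\Phi_1\in\Map(F,\delta,i)\quad\text{and}\quad\tau_\chi(\Phi_1,\Phi_0)\leq\eps.
\end{equation}

For all but $o(d)$ sites $v$, we have $|\E\chi(\Phi_0(v))|=|\int\chi\circ f_0|\leq1-\kappa+\eps/8$. So for large $i$, every $W$ with $|W|\geq\eta d$ and every $\psi\in X^d$ satisfy
\[\E\tau_{\chi,W}(\Phi_0,\psi)\geq\frac1d\sum_{v\in W}\big(1-|\E\chi(\Phi_0(v))|\big)\geq\eta\kappa/2=4\eps.\]
Changing one coordinate of $\xi$ changes $\tau_{\chi,W}(\Phi_0,\psi)$ by at most $2|E|/d$. The bounded differences inequality \cite{McD} therefore gives
\[\PP(\tau_{\chi,W}(\Phi_0,\psi)\leq2\eps)\leq e^{-2\eps^2d/|E|^2}.\]
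On the event \eqref{E:good}, $\Phi_0$ is within $2\eps$ of any maximal $\eps$-separated subset of $\Map(F,\delta,i)$, for the pseudometric $\tau_{\chi,W}$. Hence such a subset has at least $\frac12e^{2\eps^2d/|E|^2}$ points. Since $\eps$ and $E$ do not depend on $F,\delta$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:principal}]
(i): We use the random series of \cite{HayesMM}. Given a nontrivial character $\chi$, choose a square summable $x$ with $\chi(x)\neq1$. Let $(\xi_g)_{g\in G}$ be independent and uniform on $\{-1,0,1\}$.

For any character $\chi'$, write $\chi'(gx)=e^{\sqrt{-1}\,t_g}$ with $|t_g|\leq\pi$. Then $\sum_gt_g^2<\infty$, so $\sum_g\xi_gt_g$ converges unconditionally in $L^2$. Since the characters embed $X$ as a closed subgroup of a countable product of circles, the series $\sum_g\xi_g\,gx$ converges unconditionally in probability. Its sum is an equivariant function of $(\xi_g)_g$, so its law $\mu$ is a factor of a Bernoulli shift. By independence,
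\[|\widehat\mu(\chi)|\leq\tfrac13\,|1+2\re\chi(x)|<1.\]
So $\chi$ is uniformly positive, by Proposition \ref{P:bernoulli}. Now apply Theorem \ref{T:criterion} and the remark after its proof.

(ii): The entropy of $X_f$ is finite by \cite[Theorem 1.1]{HayesFK}, so it suffices to show that the square summable points are dense. For $\zeta\in\Z(G)^{\oplus n}$, the formula
\[x_\zeta(\alpha)=\langle\alpha f^{-1},\zeta\rangle+\Z,\qquad\alpha\in\Z(G)^{\oplus n},\]
defines a point of $X_f$. It is square summable because $\alpha f^{-1}\in\ell^2(G)^{\oplus n}$ and $\zeta$ has finite support. Suppose that $x_\zeta(\alpha)=0$ for all $\zeta$. Then $\alpha f^{-1}$ is an integer-valued $\ell^2$ function, so it has finite support and $\alpha\in\Z(G)^{\oplus n}f$. By duality, the subgroup of points $x_\zeta$ is dense.
\end{proof}

\section{An Action with Completely Positive Entropy and Many Measures of Maximal Entropy}\label{S:example}

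\subsection{The construction and its null characters}

Throughout this section, $\omega$ is the cofinite filter, and $G$ contains $H=\langle a,b\rangle\times\langle a',b'\rangle\cong\F_2\times\F_2$. Put $S=\{a,b,a',b'\}$ and $U=(\Z/2)^G$, with the shift action $(gu)(h)=u(g^{-1}h)$. For $s\in S$, define an equivariant homomorphism $\partial_s\colon U\to U$ by
\[(\partial_su)(g)=u(gs)-u(g).\]
If $s\in\{a,b\}$ and $t\in\{a',b'\}$, then $\partial_s\partial_t=\partial_t\partial_s$. For such $s,t$, and for $x\in U^S$, set $R_{s,t}(x)=\partial_sx_t-\partial_tx_s$. Our action is
\[X=\{x\in U^S:R_{a,b'}(x)=R_{b,a'}(x)=R_{b,b'}(x)=0\}.\]
This is a subgroup of $((\Z/2)^4)^G$ and a shift of finite type, so it is expansive and has finite entropy. Its points are the $1$-cochains on the Cayley complex of $H$, with one copy of the complex for each coset, which are closed on three of the four kinds of squares. The fourth kind gives an equivariant homomorphism
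\[\pi=R_{a,a'}\colon X\to U.\]

Let $\nabla\colon U\to X$ be given by $\nabla u=(\partial_su)_{s\in S}$, and put $K=\nabla(U)$. Let $Y=\{y\in U:\partial_by=0\}$, which we identify with $(\Z/2)^{G/\langle b\rangle}$. Define $\iota\colon Y\to X$ by letting $\iota(y)$ have coordinate $y$ at $a'$ and $0$ at the other elements of $S$.

\begin{lem}\label{L:structure}
We have $\ker\pi=K$ and $\pi(\iota(Y))=U$. Consequently $X/K\cong U$, and the homomorphism
\[\Lambda\colon U\times Y\to X,\qquad\Lambda(u,y)=\nabla u+\iota(y),\]
is surjective.
\end{lem}

\begin{proof}
The points of $\ker\pi$ are the cochains which are closed on all squares. The Cayley complex of $H$ is a product of two trees, and so is simply connected. Hence these cochains are exactly the coboundaries $\nabla u$.

Next, $\pi(\iota(y))=\partial_ay$. Consider the graph with vertex set $G/\langle b\rangle$ and, for each $g\in G$, one edge from $g\langle b\rangle$ to $ga\langle b\rangle$. A closed path without backtracking would give a nontrivial reduced relation between $a$ and $b$. So the graph is a forest, and every function on its edges is the coboundary of a function on its vertices. This says that $\partial_a(Y)=U$.
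\end{proof}

Although $\pi$ is onto, very few microstates of $U$ lift to $X$.

\begin{lem}\label{L:curvature}
The character $\chi_0(x)=(-1)^{\pi(x)(e)}$ is null.
\end{lem}

\begin{proof}
Fix $\gamma\in(0,1/2)$, and let $B\subseteq(\Z/2)^d$ be the set of vectors with at most $\gamma d$ nonzero entries. For $s\in S$ and $u\in(\Z/2)^d$, put
\[(D_su)(v)=u(\sigma_i(s)^{-1}v)-u(v).\]
For $x\in((\Z/2)^d)^S$, put $Q_{s,t}(x)=D_sx_t-D_tx_s$. When $i$ is large, soficity gives the following.
\begin{itemize}
\item For $s\in\{a,b\}$, $t\in\{a',b'\}$ and every $u$, we have $D_sD_tu-D_tD_su\in B$.
\item Each $\sigma_i(s)$, $s\in S$, has at most $\gamma d$ cycles, because $s$ has infinite order. So $|\ker D_s|\leq|B|$. Moreover, by summing along each cycle, we can solve $D_su=z$ for any $z$ up to an error in $B$.
\end{itemize}

Let $\phi\in\Map(S,\delta,i)$, and define $x_s(v)=\phi(v)_s(e)$ and $z(v)=\pi(\phi(v))(e)$. If $\delta$ is small enough in terms of $\gamma$, then for all but $\gamma d$ sites $v$ we have $\phi(v)_t(s)=x_t(\sigma_i(s)^{-1}v)$ for all $s,t\in S$. So the vectors
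\[Q_{a,b'}(x),\quad Q_{b,a'}(x),\quad Q_{b,b'}(x),\quad z-Q_{a,a'}(x)\]
all lie in $B$. Choose $u$ with $x_b-D_bu\in B$, and put $y_s=x_s-D_su$ for $s\in S$. Then $y_b\in B$, and $Q_{s,t}(y)-Q_{s,t}(x)\in B$ for all four pairs $(s,t)$.

We now count the possibilities for $y$ as $\phi$ varies. For $t\in\{a',b'\}$ we have $D_by_t\in D_ty_b+B+B$. This leaves at most $|B|^3|\ker D_b|\leq|B|^4$ possibilities for $y_t$. Next, $D_{b'}y_a\in D_ay_{b'}+B+B$, which leaves at most $|B|^7$ possibilities for $y_a$. Finally, $z\in Q_{a,a'}(y)+B+B$, which leaves at most $|B|^{13}$ possibilities for $z$, and hence for $\chi_0\circ\phi$. Since
\[\frac1d\log|B|\leq-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)\]
and $\gamma$ is arbitrary, $\chi_0$ is null.
\end{proof}

\subsection{Proof of Theorem \ref{T:counter}}

We use the notion of a \emph{strongly sofic} action, which was introduced in \cite{Hayes} on the basis of Austin's work \cite{Austin}. It does not depend on the compact model, and it implies the existence of microstates for all large $i$. We need only the following facts, each of which holds for every sofic approximation.
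\begin{enumerate}[(a)]
\item Bernoulli shifts are strongly sofic, and so are factors of strongly sofic actions. On a fixed compact $G$-space, the strongly sofic invariant measures form a weak$^*$-closed set \cite[Theorem 1.2, Section 3.1 and Proposition 3.6]{Hayes}.
\item The outer Pinsker factor of a product of two strongly sofic actions is the product of their outer Pinsker factors \cite[Theorem 1.1]{Hayes}.
\item The Bernoulli shift $G\cc(U,m_U)$ has completely positive entropy in the presence (see \cite{Kerr}, or \cite[Corollary 1.5]{Hayes} with $f=2$).
\end{enumerate}

For $p\in[0,1/2]$, let $\mu_p$ be the product measure on $Y=(\Z/2)^{G/\langle b\rangle}$ under which each coordinate equals $1$ with probability $p$. Thus $\mu_{1/2}=m_Y$.

\begin{lem}\label{L:strong}
The action $G\cc(Y,\mu_p)$ is strongly sofic.
\end{lem}

\begin{proof}
Give each $g\in G$ a bit, equal to $1$ with probability $p$, and mark each $g$ with probability $1/n$, all independently. Let $y(g)$ be the bit at $gb^j$, where $j\geq0$ is least such that $gb^j$ is marked. The law of $y\in U$ is a factor of a Bernoulli shift. Its restrictions to different cosets of $\langle b\rangle$ are independent, and $\PP(y(g)\neq y(gb))\leq1/n$. So these laws converge to $\mu_p$ in $\Prob(U)$ as $n\to\infty$. Now apply (a).
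\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
We begin with (ii) and (iii). A character which is trivial on $K$ factors through $\pi$, by Lemma \ref{L:structure}. So it is a product of translates of $\chi_0$, and is null by Lemmas \ref{L:null} and \ref{L:curvature}. The measure $m_K=\nabla_*m_U$ is a factor of a Bernoulli shift. So every character which is nontrivial on $K$ is uniformly positive, by Proposition \ref{P:bernoulli}. Thus Proposition \ref{P:existence} applies, with this subgroup $K$.

By Lemma \ref{L:strong}, the measure $\mu_p$ has microstates in $Y$. Composing them with $\iota$ gives microstates for $\iota_*\mu_p$. Hence
\[\nu_p=m_K*\iota_*\mu_p=\Lambda_*(m_U\otimes\mu_p)\]
has maximal entropy for each $p\in[0,1/2]$. These measures are distinct, since $\widehat{\nu_p}(\chi_0)=(1-2p)^2$. They are ergodic: $m_U$ is weakly mixing, and $\mu_p$ is ergodic because $G/\langle b\rangle$ is an infinite transitive $G$-set. We have $\nu_0=m_K$, which is a factor of a Bernoulli shift, and $\nu_{1/2}=m_X$ because $\Lambda$ is surjective. This proves (ii) and (iii).

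For (i), let $\mathcal F$ be an invariant sub-sigma-algebra of $(X,m_X)$ whose factor does not have positive entropy. Then $\Lambda^{-1}(\mathcal F)$ does not have positive entropy in the presence of $(U\times Y,m_U\otimes m_Y)$, so it lies in the outer Pinsker algebra of this product. By (a), (b), (c) and Lemma \ref{L:strong}, every set in that algebra depends only on the coordinate in $Y$, modulo null sets.

It follows that each $E\in\mathcal F$ is invariant under translation by every element of $K$, modulo null sets. So $E$ is measurable with respect to the quotient map $\pi\colon X\to X/K\cong U$. Thus $\mathcal F$ defines a factor of $(U,m_U)$ which does not have positive entropy. By (c), $\mathcal F$ is trivial.
\end{proof}

The same argument shows that the outer Pinsker factor of $(X,m_X)$ is a factor of $\pi\colon X\to U$. Conversely, $\pi$ has zero entropy in the presence of $X$, by Lemma \ref{L:curvature}. So the outer Pinsker factor is exactly the Bernoulli shift $(U,m_U)$, as claimed in the introduction.

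\begin{thebibliography}{99}

\bibitem{Austin} T.~Austin, Additivity properties of sofic entropy and measures on model spaces, \emph{Forum Math. Sigma} 4 (2016), e25.

\bibitem{BM} S.~Barbieri and T.~Meyerovitch, The Lanford--Ruelle theorem for actions of sofic groups, \emph{Trans. Amer. Math. Soc.} 376 (2023).

\bibitem{Berg} K.~R.~Berg, Convolution of invariant measures, maximal entropy, \emph{Math. Systems Theory} 3 (1969), 146--150.

\bibitem{Bow} L.~Bowen, Measure conjugacy invariants for actions of countable sofic groups, \emph{J. Amer. Math. Soc.} 23 (2010), 217--245.

\bibitem{Chang} M.-C.~Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002), 399--419.

\bibitem{CL} N.-P.~Chung and H.~Li, Homoclinic groups, IE groups, and expansive algebraic actions, \emph{Invent. Math.} 199 (2015), 805--858.

\bibitem{DS} C.~Deninger and K.~Schmidt, Expansive algebraic actions of discrete residually finite amenable groups and their entropy, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 769--786.

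\bibitem{GS} D.~Gaboriau and B.~Seward, Cost, $\ell^2$-Betti numbers and the sofic entropy of some algebraic actions, \emph{J. Anal. Math.} 139 (2019), 1--65.

\bibitem{GTW} E.~Glasner, J.-P.~Thouvenot and B.~Weiss, Entropy theory without a past, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1355--1370.

\bibitem{HayesFK} B.~Hayes, Fuglede--Kadison determinants and sofic entropy, \emph{Geom. Funct. Anal.} 26 (2016), 520--606.

\bibitem{HayesMix} B.~Hayes, Mixing and spectral gap relative to Pinsker factors for sofic groups, in \emph{Proceedings of the 2014 Maui and 2015 Qinhuangdao Conferences in Honour of Vaughan F.~R.~Jones' 60th Birthday}, 2017.

\bibitem{Hayes} B.~Hayes, Relative entropy and the Pinsker product formula for sofic groups, arXiv preprint, 2016.

\bibitem{HayesLW} B.~Hayes, Local weak$^*$-convergence, algebraic actions, and a max-min principle, arXiv preprint, 2018.

\bibitem{HayesMM} B.~Hayes, Max-min theorems for weak containment, square summable homoclinic points, and completely positive entropy, \emph{Indiana Univ. Math. J.} 70 (2021).

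\bibitem{Kerr} D.~Kerr, Bernoulli actions of sofic groups have completely positive entropy, \emph{Israel J. Math.} 202 (2014), 461--474.

\bibitem{KL1} D.~Kerr and H.~Li, Entropy and the variational principle for actions of sofic groups, \emph{Invent. Math.} 186 (2011), 501--558.

\bibitem{KL2} D.~Kerr and H.~Li, Combinatorial independence and sofic entropy, \emph{Commun. Math. Stat.} 1 (2013), 213--257.

\bibitem{LS} D.~Lind and K.~Schmidt, New examples of Bernoulli algebraic actions, \emph{Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1905.09966.

\bibitem{LSW} D.~Lind, K.~Schmidt and T.~Ward, Mahler measure and entropy for commuting automorphisms of compact groups, \emph{Invent. Math.} 101 (1990), 593--629.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

\bibitem{OW} D.~Ornstein and B.~Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Anal. Math.} 48 (1987), 1--141.

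\bibitem{RT} P.~Raghavendra and N.~Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, in \emph{Proceedings of SODA 2012}, 373--387.

\end{thebibliography}

\end{document}
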